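\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Gbar}{\overline{\mathbf{G}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\SmlSm}{\mathbf{SmlSm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\lCor}{\mathbf{lCor}}
\newcommand{\Shv}{\mathbf{Shv}}
\newcommand{\logCI}{\mathbf{logCI}^{\mathrm{ltr}}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\dNis}{\mathrm{dNis}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ltr}{\mathrm{ltr}}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
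\theoremstyle{definition}
\newtheorem{constr}[lemma]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Log motivic sheaves and the logarithm]{Log motivic sheaves and the functional equation of the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Merici's theorem that log motivic sheaves with transfers embed fully faithfully in Nisnevich sheaves with transfers. Full faithfulness is deduced from the Mayer--Vietoris sequence and the transfer along one map of degree two. The argument uses no purity theorem, Gysin map or motivic localization.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field. The category of effective log motives of \cite{BPO} has a homotopy $t$-structure, constructed in \cite{BM}. Its heart $\logCI(k,\Z)$ consists of the dividing Nisnevich sheaves with log transfers whose cohomology is invariant under product with $\bcube=(\PP^1,\infty)$. Evaluating such a sheaf $F$ on schemes with trivial log structure gives a Nisnevich sheaf with transfers $\omega_\sharp F$. This seems to forget which sections on the complement of a normal crossing divisor have only log poles. The purpose of this note is to give an elementary proof of Merici's theorem \cite[Theorems 1.1 and 4.4]{Mer} that nothing is forgotten (see Theorem \ref{thm:main}):

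\begin{thm}\label{thm:intro}
For $F,G\in\logCI(k,\Z)$, every morphism $\omega_\sharp F\to\omega_\sharp G$ of Nisnevich sheaves with transfers comes from a unique morphism $F\to G$. The functor
\[
\omega_\sharp\iota\colon\logCI(k,\Z)\to\Shv^{\tr}_{\Nis}(k,\Z)
\]
is fully faithful and exact.
\end{thm}

Faithfulness and exactness are due to Binda and Merici \cite[Proposition 0.1]{BMerr}, who deduce the former from their purity theorem \cite[Theorem 5.10]{BM}. Fullness was \cite[Conjecture 0.2]{BMerr}. The proof in \cite{Mer} starts from a lifting criterion in terms of residues and Gysin maps \cite[Proposition 3.19 and Theorem 3.26]{Mercrys}. It verifies the criterion by computing $\pi_0$ of the motive of a proper log scheme and $\pi_1$ of the motive of $\PP^1$.

A second proof, which also applies without transfers, was given by Chen \cite[\S3]{Chen}; our account of it relies on the summary in \cite[\S1.2.1]{Chen}. It uses scaling by squares to recognize the sections on $\mathbf{G}_{m,K}$, for $K$ a field, that extend to $(\PP^1_K,0+\infty)$. This is the closest precedent for our argument, and the idea of detecting log poles by scaling appears there first. For comparison theorems at the level of spectra, see \cite{Chen} and \cite{Park}.

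Our proof has three steps. Put $\Gbar=(\PP^1,0+\infty)$.
\begin{enumerate}
\item A section of $F$ is determined by its restriction to the complement of the boundary (Lemma \ref{lem:inj}).
\item Locally along a boundary divisor $Y$, a section is the sum of a section with no pole along $Y$ and a section pulled back from $Y\times\Gbar$ (Lemma \ref{lem:fractions}).
\item A section $a$ on $Y\times\Gm$ extends to $Y\times\Gbar$ if and only if it satisfies the equation $a(st)+a(1)=a(s)+a(t)$ (Proposition \ref{prop:log}).
\end{enumerate}
Any morphism $\omega_\sharp F\to\omega_\sharp G$ preserves this equation, so the theorem follows by induction on the number of boundary divisors.

There are three sources of simplification. The equation in (3) comes directly from the transfer along $z\mapsto z+st/z$, so no motive has to be computed. We prove (3) over an arbitrary log base $Y$ rather than over a field, so we never pass to generic points and need no residue criterion to come back from them. Finally, (1) and (2) follow from a single Nisnevich square, so the purity theorem, quoted in both \cite{Mer} and \cite{Chen}, is not needed.

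\subsection*{Notation}
A scheme is regarded as a log scheme with trivial log structure, and open subschemes carry the induced log structure. Let $F$ be a presheaf and $a\in F(Y\times P)$. If $S$ is a log scheme over $Y$ and $f\colon S\to P$ is a morphism, we write $a(f)\in F(S)$ for the pullback of $a$ along the induced map $S\to Y\times P$. Restriction maps are often left implicit.

\section{Recollections on log sheaves}\label{sec:rec}

An object of $\SmlSm(k)$ is a pair $X=(\ul X,D)$, where $\ul X$ is smooth, separated and of finite type over $k$, and $D$ is a strict normal crossing divisor, the \emph{boundary} \cite[Lemma A.5.10]{BPO}. Its \emph{interior} is $X^\circ=\ul X-D$. A morphism $X\to Y$ is a morphism $\ul X\to\ul Y$ that sends $X^\circ$ into $Y^\circ$. It is \emph{strict} if the log structure of $X$ is the pullback of that of $Y$.

We say that $X$ has \emph{length at most $r$} if $D=D_1+\dots+D_r$, where the $D_i$ are smooth divisors without common components. The $D_i$ may be empty or disconnected, so the condition is inherited by log schemes strict \'etale over $X$.

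The group $\lCor(X,Y)$ of finite log correspondences is a subgroup of $\Cor(X^\circ,Y^\circ)$. It is generated by the elementary correspondences whose closure $Z\subseteq\ul X\times\ul Y$ has two properties: $Z$ is finite and surjective over a component of $\ul X$; and the normalization of $Z$, with the log structure pulled back from $X$, maps to $Y$ as a log scheme. Composition is that of finite correspondences on the interiors \cite[\S\S2.1--2.3]{BPO}. In particular, if $g\colon W\to X$ is a strict morphism in $\SmlSm(k)$ which is finite and flat, the transpose of its graph is a log correspondence ${}^tg\in\lCor(X,W)$. Indeed, this graph is normal, and with the log structure pulled back from $X$ it is $W$ itself.

Let $\Shv^{\ltr}_{\dNis}(k,\Z)$ be the category of additive presheaves on $\lCor$ that are sheaves for the dividing Nisnevich topology. Cohomology is always taken in this topology, which is finer than the strict Nisnevich topology. Let $U\subseteq T$ be open, and let $V\to T$ be strict \'etale and an isomorphism over $T-U$. Then every sheaf $F$ has the usual Mayer--Vietoris exact sequence
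\begin{equation}\label{eq:MV}
0\to F(T)\to F(U)\oplus F(V)\to F(U\times_TV)\to H^1(T,F)\to H^1(U,F)\oplus H^1(V,F).
\end{equation}

The full subcategory $\iota\colon\logCI(k,\Z)\hookrightarrow\Shv^{\ltr}_{\dNis}(k,\Z)$ consists of the sheaves $F$ such that $H^q(S,F)\to H^q(S\times\bcube,F)$ is an isomorphism for all $S\in\SmlSm(k)$ and $q\geq0$. For such $F$, all sections of the projection $S\times\bcube\to S$ induce one and the same isomorphism
\begin{equation}\label{eq:cube}
H^q(S\times\bcube,F)\xrightarrow{\ \sim\ }H^q(S,F).
\end{equation}
We use this for $q=0,1$.

Nothing else is needed for full faithfulness. For the remaining assertions of Theorem \ref{thm:main}, recall that $\logCI(k,\Z)$ is abelian and that $\iota$ has a left adjoint $h_0^{\bcube}$ and a right adjoint \cite[Theorem 5.7 and Proposition 5.8]{BM}. The restriction functor $\omega_\sharp\colon\Shv^{\ltr}_{\dNis}(k,\Z)\to\Shv^{\tr}_{\Nis}(k,\Z)$ also has both adjoints. The right adjoint is given by $\omega^*E(X)=E(X^\circ)$ \cite[(4.3.4)]{BPO}, and the left adjoint $\omega^\sharp$ extends $\Z_{\tr}(X)\mapsto\Z_{\ltr}(X)$ by colimits.

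\section{A computation of sections with log poles}

Throughout this section, $F\in\logCI(k,\Z)$.

\begin{constr}\label{constr}
Let $X=(\ul X,D_1+\dots+D_r)$ with $r\geq1$ and the $D_i$ as above. Put
\[
X'=(\ul X,D_1+\dots+D_{r-1}),\qquad X^*=X-D_r.
\]
Both have length at most $r-1$, and there are morphisms $X^*\to X\to X'$. We call $X$ \emph{standard} if it is given with an object $Y\in\SmlSm(k)$ of length at most $r-1$ and a strict \'etale map
\[
e\colon X'\to Y\times\A^1
\]
such that $D_r=e^{-1}(\ul Y\times0)$ and $D_r\to\ul Y\times0$ is an isomorphism. The basic example is $X=Y\times(\A^1,0)$, with $e$ the identity.

A standard $X$ gives three cartesian squares, with the same underlying square of schemes:
\[
\begin{tikzcd}[column sep=small]
X^*\ar[r]\ar[d]&X_P\ar[d,"e"]\\
Y\times(P-0)\ar[r]&Y\times P
\end{tikzcd}
\qquad\qquad
X_P=\begin{cases}
X&\text{if }P=(\PP^1,0),\\
X'&\text{if }P=\bcube,\\
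X&\text{if }P=\Gbar.
\end{cases}
\]
In each case $e$ is strict \'etale and an isomorphism over $\ul Y\times0$, so \eqref{eq:MV} applies.
\end{constr}

The next lemma is the familiar local description of a smooth pair, as in the proof of homotopy purity \cite[\S3.2]{MV}.

\begin{lemma}\label{lem:cover}
Every $X=(\ul X,D_1+\dots+D_r)$ with $r\geq1$ has a strict Nisnevich cover consisting of $X^*$ and of log schemes that are standard for the preimages of the $D_i$.
\end{lemma}

\begin{proof}
Working Zariski locally near a point of $D_r$, we may choose an \'etale map $(x_1,\dots,x_n)\colon\ul X\to\A^n$ such that $D_r=\{x_n=0\}$ and every other nonempty $D_i$ is $\{x_j=0\}$ for some $j<n$. Let $Y=(D_r,\sum_{i<r}D_i\cap D_r)$. Then $\ul Y$ is \'etale over $\A^{n-1}$, and we form
\[
W=\ul X\times_{\A^n}(\ul Y\times\A^1).
\]
The divisor $\{x_n=0\}$ of $W$ is $\ul Y\times_{\A^{n-1}}\ul Y$, in which the diagonal is open. Remove the rest of this divisor from $W$, and call the resulting open subscheme $\ul V$. The projections from $\ul V$ to $\ul X$ and to $\ul Y\times\A^1$ are \'etale, and both are isomorphisms over $\{x_n=0\}$. All the boundaries are pulled back from the coordinate hyperplanes of $\A^n$. Hence $\ul V$, with the log structure pulled back from $X$, is standard, and together with $X^*$ it covers $X$.
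\end{proof}

The following statement is a special case of \cite[Theorem 5.10]{BM}. We prove it by extension by zero, in the manner of \cite{CTHK}. Since the divisor to be removed is smooth, Gabber's presentation lemma is not required.

\begin{lemma}\label{lem:inj}
For every $X\in\SmlSm(k)$, the restriction $F(X)\to F(X^\circ)$ is injective.
\end{lemma}

\begin{proof}
Let $X$ have length at most $r$. We use induction on $r$, the case $r=0$ being trivial. If $a\in F(X)$ vanishes on $X^\circ$, then by induction it vanishes on $X^*$. By Lemma \ref{lem:cover} we may assume that $X$ is standard. In the square for $P=(\PP^1,0)$, the section $a$ glues with the zero section on $Y\times(P-0)$. Thus $a=e^*b$, where $b\in F(Y\times P)$ and $b(1)=0$. Since $P\cong\bcube$, \eqref{eq:cube} gives $b=0$.
\end{proof}

The other two squares give an analogue of the decomposition into partial fractions.

\begin{lemma}\label{lem:fractions}
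If $X$ is standard, the following maps, given by $(c,h)\mapsto c+e^*h$, are surjective:
\begin{enumerate}
\item $F(X')\oplus F(Y\times(\bcube-0))\to F(X^*)$;
\item $F(X')\oplus F(Y\times\Gbar)\to F(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $H^1(Y\times\bcube,F)\to H^1(Y\times(\bcube-0),F)$ is injective, because its composite with the restriction to $Y\times1$ is the isomorphism \eqref{eq:cube}. Now apply \eqref{eq:MV} to the square for $P=\bcube$.

(2) Let $a\in F(X)$, and use (1) to write $a=c+e^*h$ on $X^*$. Since $\Gbar-0=\bcube-0$, the sections $a-c\in F(X)$ and $h$ glue in the square for $P=\Gbar$. This gives $\ell\in F(Y\times\Gbar)$ with $a-c=e^*\ell$.
\end{proof}

It remains to describe $F(Y\times\Gbar)$ without using the log structure of $\Gbar$.

\begin{prop}\label{prop:log}
Let $Y\in\SmlSm(k)$, and let $s,t$ be the coordinates of $\Gm^2$. A section $a\in F(Y\times\Gm)$ extends to $Y\times\Gbar$ if and only if
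\begin{equation}\label{eq:log}
a(st)+a(1)=a(s)+a(t)\qquad\text{in }F(Y\times\Gm^2).
\end{equation}
\end{prop}

\begin{proof}
Suppose that $a\in F(Y\times\Gbar)$. Put $T=Y\times\Gm^2$ and consider the $T$-morphism
\[
g\colon T\times\Gbar\to T\times\bcube,\qquad z\mapsto z+\frac{st}{z}.
\]
As $st$ is a unit, $g$ is finite and flat of degree two, and the pullback of the divisor $\infty$ is the reduced divisor $0+\infty$. So $g$ is strict, and ${}^tg$ is a log correspondence. Pulling $a$ back to $T\times\Gbar$ and then along ${}^tg$, we get $b\in F(T\times\bcube)$.

View a regular function $\lambda$ on $\ul T$ as a section of $T\times\bcube\to T$. The composite ${}^tg\circ\lambda$ is computed on interiors, where it is the divisor of $g(z)-\lambda$ on $T^\circ\times\Gm$. We have
\[
g(z)-(1+st)=\frac{(z-st)(z-1)}{z},\qquad g(z)-(s+t)=\frac{(z-s)(z-t)}{z}.
\]
Therefore $b(1+st)=a(st)+a(1)$ and $b(s+t)=a(s)+a(t)$. These are equal by \eqref{eq:cube}.

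Conversely, suppose that $a\in F(Y\times\Gm)$ satisfies \eqref{eq:log}. By Lemma \ref{lem:fractions}(1) for $Y\times(\A^1,0)$, we can write $a=c+h$ with $c\in F(Y\times\A^1)$ and $h\in F(Y\times(\bcube-0))$. Then \eqref{eq:log} reads
\[
c(st)-c(t)=a(s)-a(1)-h(st)+h(t).
\]
Put $S=Y\times\Gm$, with coordinate $s$. Multiplication by $s$ is an automorphism of $S\times\bcube$ that preserves $0$ and $\infty$. So the left side is defined on $S\times\A^1$, the right side is defined on $S\times(\bcube-0)$, and they glue to a section on $S\times\bcube$. Its values at $t=0$ and $t=1$ are $0$ and $c(s)-c(1)$. By \eqref{eq:cube}, we get $c(s)=c(1)$ in $F(Y\times\Gm)$.

Hence $a=c(1)+h$ extends to $Y\times(\Gbar-0)$. The section $a(t^{-1})$ also satisfies \eqref{eq:log}, so $a$ extends to $Y\times(\Gbar-\infty)$ as well. The two extensions glue.
\end{proof}

\begin{remark}
The homotopy between the cycles $[s]+[t]$ and $[st]+[1]$ is classical in the $\A^1$-invariant theory; see \cite[Lectures 4 and 5]{MVW}. Proposition \ref{prop:log} is an elementary counterpart of the description of $\ul{\mathrm{Hom}}(\Gm,\omega_\sharp F)$ in \cite[Lemma 4.1]{Mer}, and a version with transfers, over a log base, of Chen's scaling criterion. For reciprocity sheaves this internal Hom is studied in \cite{MS}.
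\end{remark}

\section{Proof of full faithfulness in the case with transfers}

\begin{thm}\label{thm:main}
Let $F,G\in\logCI(k,\Z)$. Every morphism $\phi\colon\omega_\sharp F\to\omega_\sharp G$ in $\Shv^{\tr}_{\Nis}(k,\Z)$ comes from a unique morphism $F\to G$. The functor $\omega_\sharp\iota$ is fully faithful and exact, and the counit $h_0^{\bcube}\omega^\sharp\omega_\sharp\iota F\to F$ is an isomorphism.
\end{thm}

\begin{proof}
By Lemma \ref{lem:inj}, we regard $F(X)$ and $G(X)$ as subgroups of $F(X^\circ)$ and $G(X^\circ)$. A log correspondence acts on these subgroups through its restriction to the interiors, and $\phi$ commutes with that action. So a lift of $\phi$ is unique, and it exists provided that
\begin{equation}\label{eq:goal}
\phi(F(X))\subseteq G(X)\qquad\text{for all }X\in\SmlSm(k).
\end{equation}
We prove \eqref{eq:goal} for $X$ of length at most $r$ by induction on $r$. For $r=0$ we have $X=X^\circ$. Let $r\geq1$ and $a\in F(X)$.

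Suppose first that $X$ is standard. By Lemma \ref{lem:fractions}(2), we have $a=c+e^*\ell$ with $c\in F(X')$ and $\ell\in F(Y\times\Gbar)$. Both $X'$ and $Y\times\Gm$ have length at most $r-1$, so $\phi(c)\in G(X')$ and $\phi(\ell)\in G(Y\times\Gm)$. By Proposition \ref{prop:log} for $F$, the section $\ell$ satisfies \eqref{eq:log}. Then so does $\phi(\ell)$, because the equation can be checked on $Y^\circ\times\Gm^2$. By Proposition \ref{prop:log} for $G$, we get $\phi(\ell)\in G(Y\times\Gbar)$. Hence
\[
\phi(a)=\phi(c)+e^*\phi(\ell)\in G(X).
\]

In general, take a cover $\{V_i\to X\}$ as in Lemma \ref{lem:cover}. Each $\phi(a|_{V_i})$ lies in $G(V_i)$, by the standard case or, for $V_i=X^*$, by induction. These sections agree on the interior of $V_i\times_XV_j$, hence on $V_i\times_XV_j$ by Lemma \ref{lem:inj}. They glue to an element of $G(X)$ whose restriction to $X^\circ$ is $\phi(a)$. This proves \eqref{eq:goal}, and so $\omega_\sharp\iota$ is fully faithful.

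The functors $\iota$ and $\omega_\sharp$ have adjoints on both sides (Section \ref{sec:rec}), so their composite is exact. Its left adjoint is $h_0^{\bcube}\omega^\sharp$, and the counit of an adjunction with fully faithful right adjoint is an isomorphism.
\end{proof}

\begin{remark}
In the proof of \eqref{eq:goal}, transfers are used only once, to obtain \eqref{eq:log} from the map $g$. We do not treat sheaves without transfers, for which we refer to \cite{Chen}.
\end{remark}

\end{document}
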